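\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Po}{\mathrm{Po}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OP}{\mathcal{O}_{\mathbb P}}
\newcommand{\oP}{o_{\mathbb P}}
\newcommand{\GW}{\mathbf{GW}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title{\scshape The full phase diagram of color-avoiding percolation on the Erd\H{o}s--R\'enyi random graph}
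\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take the union of $k\ge2$ independent Erd\H{o}s--R\'enyi graphs of constant average degree, one in each of $k$ colors. Two vertices are in the same color-avoiding component if they remain connected after the deletion of any one color. The largest such component is known to be linear when all $k$ color-deleted graphs are supercritical. We find its order and its asymptotic distribution for all other values of the parameters. Its size is either of order $n^{2/3}$, or of order $n^{1/3}$, or within a tight error of $\rho^{-1}(\log n-\frac52\log\log n)$ for a constant $\rho>0$, or convergent in distribution without rescaling. This proves the conjecture of Lichev and Schapira on the intermediate regime and answers their questions on the two critical regimes.
\end{abstract}
\noindent MSC Class: 05C80, 60C05, 60K35, 82B43

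\section{Introduction}

Let the edges of a multigraph be colored with $k\ge2$ colors. Two vertices are \emph{color-avoiding connected}, or \emph{CA-connected}, if for each color some path between them avoids it. The classes of this equivalence relation are the \emph{CA-components}. If colors stand for common causes of failure, these are the parts of a network that survive any single failure.

The model goes back to Krause, Danziger and Zlati\'c~\cite{KDZ}, and its edge-colored version to Kadovi\'c, Krause, Caldarelli and Zlati\'c~\cite{KKCZ}. Its rigorous study on random graphs began with R\'ath, Varga, Fekete and Molontay~\cite{RVFM}. Under a restriction on the parameters, they expressed the densities of the giant and of the small CA-components through a colored branching process. Lichev and Schapira~\cite{LS} removed the restriction and found two further regimes, where the largest CA-component is logarithmic and bounded, respectively. Lichev~\cite{Lic} then described the passage between these two regimes.

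Outside the linear regime, the precise results of~\cite{LS,Lic} require all color-deleted graphs but one to be subcritical. A large CA-component is then an intersection of components of two independent graphs. In general there is no such description, and one has to intersect components of several dependent graphs, some critical and some supercritical. We treat this general case.

\subsection{Main results}

Fix $\lambda_1\ge\dots\ge\lambda_k>0$. Let $G_i=G(n,\lambda_i/n)$, $i\in[k]$, be independent graphs on $[n]$, and give color $i$ to the edges of $G_i$. We view their union $G$ as a multigraph, so every edge has one color and two parallel edges form a cycle. For $B\subseteq[k]$, let $G^B$ be obtained by deleting the colors in $B$, and put $\lambda_B^*=\sum_{i\notin B}\lambda_i$. For $B=\{i\}$ we write $G^i$ and $\lambda_i^*$, so that $\lambda_1^*\le\dots\le\lambda_k^*$. Let $\Lambda=\sum_i\lambda_i$, and let $M_n$ be the size of the largest CA-component of $G$.

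Lichev and Schapira~\cite[Theorem 1.1 and Proposition 1.3]{LS} proved that $M_n/n$ tends to a positive constant if $\lambda_1^*>1$, that $M_n/\log n$ does if $\lambda_{k-1}^*<1<\lambda_k^*$, that $M_n$ is tight if $\lambda_{k-1}^*<1=\lambda_k^*$, and that asymptotically almost surely (a.a.s.) $M_n\le k$ if $\lambda_k^*<1$. They conjectured that $M_n/\log n$ converges whenever $\lambda_1^*<1<\lambda_k^*$. They also predicted a non-degenerate limit for $M_n/n^{2/3}$ when $\lambda_1^*=1<\lambda_2^*$. For $\lambda_{k-1}^*<1=\lambda_k^*$ they asked whether $M_n$ has a limit law, and whether its support is bounded.

To state our result, set
\[
I=\{i:\lambda_i^*>1\},\qquad J=[k]\setminus I,\qquad K=\{i:\lambda_i^*=1\},\qquad
d=\begin{cases}|K|&\text{if }\lambda_1^*\ge1,\\ \infty&\text{if }\lambda_1^*<1.\end{cases}
\]
If $d$ is finite then $J=K=[d]$, and the linear regime is $d=0$. Let $\gamma=(\gamma_1>\gamma_2>\cdots)$ be Aldous' limit~\cite{Ald} of the component sizes of $G(n,1/n)$ divided by $n^{2/3}$. It lists the lengths of the excursions of a Brownian motion with drift $-s$ at time $s$ above its past minimum. Let $(\gamma^i)_{i\in K}$ be independent copies of $\gamma$.

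A colored cycle, or a cyclically read word of colors, is \emph{$m$-separable} if it can be cut into $m$ non-empty arcs with pairwise disjoint sets of colors. Define
\[
\alpha_{m,\ell}=\frac1{2\ell}\sum_{(j_1,\dots,j_\ell)\ m\text{-separable}}\lambda_{j_1}\cdots\lambda_{j_\ell},\qquad \alpha_m=\sum_{\ell\ge2}\alpha_{m,\ell}\in[0,\infty].
\]

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $\lambda_1^*\le1$, that is, $1\le d\le\infty$.
\begin{enumerate}[(i)]
\item If $d\in\{1,2\}$, then, with the constant $\theta>0$ defined in~\eqref{eq:theta},
\[
\frac{M_n}{n^{1-d/3}}\longrightarrow\theta\prod_{i=1}^d\gamma_1^i\quad\text{in distribution.}
\]
\item If $d\ge3$ and $\lambda_k^*>1$, then, with the constants $c,\rho>0$ of Proposition~\ref{prop:tail},
\[
\sup_{m\ge1}\Big|\Pr(M_n<m)-\exp\Big(-\frac{c}{1-\e^{-\rho}}\,n\,m^{-5/2}\e^{-\rho m}\Big)\Big|\longrightarrow0.
\]
In particular, $M_n-\rho^{-1}(\log n-\frac52\log\log n)$ is tight.
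\item If $d\ge3$ and $\lambda_k^*\le1$, then $M_n$ converges in distribution to a finite random variable $M_\infty$. For $m\ge2$,
\[
\Pr(M_\infty<m)=\e^{-\alpha_m}\,\E\Big[\Pi_m\exp\Big(-\mathbf 1_{\{m=3\}}\sum_{i\in K}\kappa_i\sum_{a\ge1}(\gamma_a^i)^3\Big)\Big].
\]
Here $\kappa_i=\frac{g_i^2}2+\frac{g_i^3}6$ with $g_i=\frac{\lambda_i}{1-\lambda_i}$. Moreover $\Pi_m=1$, unless $k=3$ and $\lambda_1=\lambda_2=\lambda_3=\frac12$ (that is, $d=3$), in which case
\[
\Pi_m=\prod_{a_1,a_2,a_3\ge1}\Pr\big(\Po(4\gamma^1_{a_1}\gamma^2_{a_2}\gamma^3_{a_3})<m\mid\gamma^1,\gamma^2,\gamma^3\big).
\]
\end{enumerate}
\end{theorem}

Together with the known linear regime, the theorem covers all values of $k$ and $\lambda_1,\dots,\lambda_k$. Part~(i) with $d=1$ confirms the prediction of~\cite{LS}, while $d=2$ gives a new order of magnitude. Part~(ii) contains the conjecture of~\cite{LS}. It also sharpens their law of large numbers, where that was known, to the precision of the classical result for subcritical random graphs. Part~(iii) answers their questions on the lower critical case. Since $\alpha_m=0$ for $m>k$, we have $M_\infty\le\max(k,3)$ everywhere except at the point $(\frac12,\frac12,\frac12)$, where the support of $M_\infty$ is unbounded.

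The constants in Part~(ii) come from the limiting proportion $\nu_\ell$ of vertices in CA-components of size $\ell$, which exists by~\cite[Proposition 1.2]{LS}.

\begin{proposition}\label{prop:tail}
If $d\ge3$ and $\lambda_k^*>1$, there are $c,\rho\in(0,\infty)$ such that $\nu_\ell\sim c\,\ell^{-3/2}\e^{-\rho\ell}$ as $\ell\to\infty$.
\end{proposition}

The proof identifies $\e^\rho$ as the singularity of the finite system of equations~\eqref{eq:system}.

\paragraph{Outline of the proofs.}
We first determine in which ways several vertices can be connected in all the graphs $G^i$, $i\in J$. This is a first moment count in the spirit of the tree-graph bounds of Aizenman and Newman~\cite{AN}. Combined with the Harris and BK inequalities, the same count shows that the component sizes of the critical graphs are asymptotically independent. For two critical graphs, this independence is essentially a case of the noise sensitivity theorem of Lubetzky and Peled~\cite{LP}.

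For Part~(ii), we record for each vertex which of the giant components contain it, as was done on the branching process in~\cite{RVFM}. Splitting this information into an upward and a downward part gives an irreducible multitype branching process. An argument of Drmota--Lalley--Woods type (see~\cite[Chapter VII]{FS}) then gives Proposition~\ref{prop:tail}, which we transfer to $G$ by conditioning on a subcritical subgraph. For Parts~(i) and~(iii), we add to $G$ a small colored graph that creates one of the objects being counted, and show that little else changes. This gives a law of large numbers in Part~(i), and the Chen--Stein identity~\cite{Chen} for the Poisson distribution in Part~(iii).

\paragraph{Further notation and terminology.}
We write $H=G^J$, which is subcritical if $d\ge2$. The component of $v$ in $G^B$ is $\cC^B(v)$, and $\cV_R(v)$ is the ball of radius $R$ around $v$ in $G$. The $a$-th largest component of $G^i$ is $\cC_a^i$, with ties broken by a fixed rule. For $i\in K$ we put $X_a^i=n^{-2/3}|\cC_a^i|$ and $X^i=(X^i_a)_{a\ge1}$. A set of vertices is \emph{connected in} a graph if it lies in one component. The \emph{weight} $w(F)$ of a colored graph $F$ is the product over its edges of the corresponding $\lambda_j$. We write $\OP(s_n)$ and $\oP(s_n)$ for random variables which, divided by $s_n$, are tight and tend to $0$ in probability, respectively.

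\paragraph{Plan of the paper.}
Section~\ref{sec:prelim} contains the counting lemma and its consequences. Section~\ref{sec:proofs} proves Proposition~\ref{prop:tail}, then Part~(ii), and then Parts~(i) and~(iii). Section~\ref{sec:concl} lists some open questions.

\section{Preliminaries on colored Erd\H{o}s--R\'enyi random graphs}\label{sec:prelim}

\subsection{Known facts and the types of vertices}

We use the following classical facts freely; see~\cite{JLR} or~\cite[Section 2]{LS}. If $\lambda_B^*<1$, then $|\cC^B(v)|$ has an exponential tail uniformly in $n$, and $\OP(1)$ vertices lie in components of $G^B$ with a cycle. If $i\in I$, then a.a.s.\ the \emph{giant} $\cC_1^i$ has linear size and the other components of $G^i$ have size $\cO(\log n)$.

For $i\in K$, the simple graph underlying $G^i$ is $G(n,p)$ with $1/n-\cO(n^{-2})\le p\le1/n$, whose total variation distance from $G(n,1/n)$ tends to $0$. Hence $X^i$ converges in distribution to $\gamma$ in $\ell^2$ by~\cite{Ald}, and each moment of $X_1^i$ is bounded in $n$ by~\cite[Theorem 1]{NP}. By the main theorem of~\cite{ABG}, the sequence $(n^{-1/3}\operatorname{diam}\cC_a^i)_{a\ge1}$ converges in distribution in $\ell^4$. Thus, for every $\eps>0$,
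\begin{equation}\label{eq:diam}
\max_a\operatorname{diam}\cC_a^i=\OP(n^{1/3}),\qquad
\lim_{A\to\infty}\limsup_{n\to\infty}\Pr\Big(\max_{a>A}\operatorname{diam}\cC_a^i\ge\eps n^{1/3}\Big)=0.
\end{equation}

The local limit of $G$ is the tree $\GW$, with root $\varnothing$, in which each vertex has independently $\Po(\lambda_j)$ children attached by edges of color $j$. The \emph{type} of a vertex of $\GW$ is the set of $i\in I$ for which its $i$-avoiding component is infinite. Let $q_\sigma$ be the probability that the root has type $\sigma\subseteq I$. Two vertices of $\GW$ are declared CA-connected if every color on the path between them belongs to the types of both. Then $\nu_\ell$ is the probability that the CA-component $\widetilde\cC(\varnothing)$ of the root has size $\ell$, see~\cite[Section 3.1]{LS}. The type of a vertex $v$ of $G$ is $\{i\in I:v\in\cC_1^i\}$.

\begin{lemma}\label{lem:types}
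For every $\sigma\subseteq I$ we have $q_\sigma>0$, and a.a.s.\ the number of vertices of $G$ of type $\sigma$ is within $n^{2/3}$ of $q_\sigma n$.
\end{lemma}
\begin{proof}
Suppose that the root has one branch for each $i\in\sigma$ and no others. Let this branch start with a path without side branches that uses every color except $i$ once, and let the path be followed by an infinite $i$-avoiding path. This has positive probability and gives type $\sigma$.

Put $L=\log^2n$. A.a.s.\ the type of each $v\in[n]$ equals $\{i\in I:|\cC^i(v)|\ge L\}$. This set is found by revealing the neighbors of at most $kL$ vertices. The explorations from one or two given vertices can be coupled with explorations of independent copies of $\GW$, with failure probability $n^{-1+o(1)}$. In $\GW$, the probability that the $i$-avoiding component of the root is finite and has size at least $L$ is exponentially small in $L$, for $i\in I$. So the number of $v$ for which the above set is $\sigma$ has mean $q_\sigma n+\cO(n^{o(1)})$ and variance at most $n^{1+o(1)}$. Chebyshev's inequality concludes the proof.
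\end{proof}

\subsection{Counting diagrams}

We detect large critical components by the usual device of a ghost field. Fix $t>0$. For each $i\in K$, declare each vertex an \emph{$i$-ghost} with probability $tn^{-2/3}$, independently of everything else.

A \emph{diagram} consists of trees $F_i\subseteq G^i$, indexed by a non-empty subset of $J$ and with connected union $F$, together with some vertices of $F$ called \emph{terminals} and, for $i\in K$, some $i$-ghosts in $F_i$ called \emph{$i$-anchors}. We require that each leaf of $F_i$ is a terminal or an $i$-anchor, and that a tree reduced to one vertex is a terminal. We fix $h\ge2$ and $A_i>0$ for $i\in K$. We only consider diagrams with at most $h$ terminals and anchors in total, and in which $F_i$ has at most $A_in^{1/3}$ edges for $i\in K$.

The \emph{nodes} are the terminals, the anchors and the vertices of degree at least $3$ in $F$. They cut $F$ into paths, possibly closed, called \emph{strands}. Each $F_i$ contains all or none of the edges of a strand. The \emph{label} of a strand is the set $B$ of indices $i$ such that $F_i$ contains it, so the strand lies in $G^B$. A strand is \emph{long} if $B=\{i\}$ with $i\in K$. Otherwise it is \emph{short}, and then $\lambda_B^*<1$. The \emph{shape} of the diagram is the abstract multigraph of nodes and strands, with the positions of the trees, terminals and anchors recorded.

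A \emph{cluster} is a component of the union of the nodes and the short strands. For a cluster $S$, let $r(S)$ be its cycle rank. Let $\delta_i(S)$ be the number of ends in $S$ of long strands with label $\{i\}$, plus twice the number of $i$-anchors in $S$. Put
\[
\delta(S)=\sum_i\delta_i(S),\qquad e(S)=1-r(S)-\frac{\delta(S)}3.
\]
The \emph{exponent} of the shape is $e=\sum_Se(S)$.

\begin{lemma}\label{lem:diagram}
\begin{enumerate}[(a)]
\item The expected number of diagrams of a given shape is at most $Cn^e\prod_{i\in K}A_i^{l_i}$. Here $l_i$ is the number of long strands with label $\{i\}$, and $C$ does not depend on $n$ or on the $A_i$.
\item A cluster $S$ without terminals has $e(S)\le0$, and $e(S)\le-1/3$ if it meets two of the trees.
\item There is a finite list of shapes, depending only on $k$ and $h$, which a.a.s.\ contains the shapes of all diagrams.
\end{enumerate}
\end{lemma}
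\begin{proof}
(a) Each node contributes a factor $n$ and each anchor a factor $tn^{-2/3}$. A strand with label $B$ and length $\ell$ contributes at most $n^{\ell-1}(\lambda_B^*/n)^\ell$. The sum over $\ell$ is $\cO(1/n)$ for a short strand, and at most $A_in^{-2/3}$ for a long strand with label $\{i\}$. Finally, the number of nodes minus the number of short strands is $\sum_S(1-r(S))$, and the total number of long strands and anchors is $\sum_S\delta(S)/2$.

(b) Suppose that $S$ meets $F_i$, and take a component of $F_i\cap S$. Either it contains an $i$-anchor, or all its vertices have degree at least $2$ in $F_i$. In the second case it carries at least two ends of long strands of $F_i$. In both cases $i\in K$ and $\delta_i(S)\ge2$. Thus $\delta(S)\ge4$ if $S$ meets two trees. If it meets only one, it contains no short strand. It is then a single node, which has degree at least $3$ or is an anchor of positive degree, so $\delta(S)\ge3$.

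(c) Put $h'=kh$. It suffices to show that a.a.s.\ $F$ has cycle rank less than $8h'$ in all diagrams. Suppose that some $F$ does not. Build it tree by tree and edge by edge, keeping both the current tree and the union connected, and stop when the cycle rank is $8h'$. Taking the vertices of degree at most $1$ in the current trees as terminals, we get a diagram with cycle rank $8h'$, no anchors and at most $h'$ terminals. There are finitely many such shapes, so by (a) it is enough to show that their exponents are negative.

Assume that $e\ge0$. Call a cluster special if it contains a terminal or meets two trees. By (b) there are at most $4h'$ special clusters, and the sum of $r(S)+\delta(S)/3$ over them is at most $4h'$. The other clusters are branch points of single trees, and their degrees sum to at most $3h'$ because each tree has at most $h$ leaves. So the cycle rank is at most $\sum_S(r(S)+\delta(S)/2)\le6h'+\frac32h'<8h'$, a contradiction.
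\end{proof}

\subsection{Simultaneous connections in the non-supercritical graphs}

For $m\ge2$, an \emph{$m$-link} is a set of $m$ vertices that is connected in every $G^i$ with $i\in J$, and of which no two are connected in $H$. If $I=\emptyset$, this is just a set of $m$ CA-connected vertices.

\begin{lemma}\label{lem:links}
\begin{enumerate}[(a)]
\item Let $d=2$. The number of $2$-links contained in no $\cC_a^1\cap\cC_b^2$ with $a,b\le A$, divided by $n^{2/3}$, tends to $0$ in probability as $n\to\infty$ and then $A\to\infty$.
\item Let $d\ge3$. The number of $3$-links is $\OP(1)$. So is the number of $2$-links that are connected in none of the graphs $G^{J\setminus\{i\}}$, $i\in K$.
\item Let $d\ge3$ and $I=\emptyset$, and suppose that $m\ge3$ or $K=\emptyset$. With probability tending to $1$ as $n\to\infty$ and then $A\to\infty$, every $m$-link satisfies one of the following:
\begin{itemize}
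\item it lies on an $m$-separable cycle;
\item $m=3$, and it is connected in $G_i$ and contained in $\cC_a^i$ for some $i\in K$ and $a\le A$;
\item $d=3$, and it is contained in $\cC_{a_1}^1\cap\cC_{a_2}^2\cap\cC_{a_3}^3$ for some $a_1,a_2,a_3\le A$.
\end{itemize}
\end{enumerate}
\end{lemma}
\begin{proof}
Take the vertices of an $m$-link as terminals. For each $i\in J$, let $F_i$ be the subtree that they span in a breadth-first tree of $G^i$ started from one of them. By~\eqref{eq:diam} and Lemma~\ref{lem:diagram}(c), outside an event of arbitrarily small probability this always gives a diagram, for suitable constants $A_i$, with shape in a fixed finite list. Shapes with $e<0$ a.a.s.\ do not occur. We show that those with $e\ge0$ fall into three cases, using Lemma~\ref{lem:diagram}(b) throughout.

\emph{Case 1: the terminals occupy several clusters.} Every $F_i$ leaves each of these clusters by a long strand. Hence $J=K$, and each of them has $e(S)\le1-d/3$. So $d\le3$, with $e=0$ if $d=3$, and $e\le2/3$ if $d=m=2$.

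Otherwise one cluster $S$ contains all terminals, and $e\le e(S)$. If $F_i\cap S$ is connected, it contains all leaves of $F_i$, so $F_i\subseteq S$ and $\delta_i(S)=0$. If it has $p\ge2$ components, then $\delta_i(S)\ge p$.

\emph{Case 2: $\delta(S)>0$.} Since $e(S)\ge0$, the cluster $S$ is a tree, and $\delta(S)=\delta_i(S)\le3$ for one color $i\in K$. For $j\in J\setminus\{i\}$, the tree $F_j$ is the subtree of $S$ spanned by the terminals. So the link is connected in $G^{J\setminus\{i\}}$. Two terminals in one component of $F_i\cap S$ would be connected in $H$. Hence $m\le\delta_i(S)\le3$ and $e\le1-m/3$.

\emph{Case 3: $\delta(S)=0$.} Then $F=S$. If $F$ were a tree, the terminals would be connected in $H$. So $F$ is unicyclic and $e=0$. Suppose in addition that $I=\emptyset$. A bridge of $F$ would separate two terminals and hence avoid every color, so $F$ is a cycle. Each $F_i$ misses just one of the $m$ arcs between terminals, and that arc contains all edges of color $i$. Thus the cycle is $m$-separable.

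Part (b) now follows from Lemma~\ref{lem:diagram}(a). Next, consider a shape with a long strand labelled $\{i\}$, and the links of this shape that lie outside $\cC_1^i,\dots,\cC_A^i$. By~\eqref{eq:diam}, for these links we may take $A_i$ arbitrarily small once $A$ is large. Their number divided by $n^e$ therefore tends to $0$ in probability as $n\to\infty$ and then $A\to\infty$. This gives (a) and (c).
\end{proof}

\subsection{Critical components: independence and local structure}

\begin{lemma}\label{lem:indep}
The family $(X^i)_{i\in K}$ converges in distribution to $(\gamma^i)_{i\in K}$.
\end{lemma}
\begin{proof}
Fix $p\ge1$ and $t$. Let $N_a^i$ be the largest number of $i$-ghosts in a union of at most $a$ components of $G^i$. For fixed thresholds $x_a^i$, the event $\cE_i=\{N_a^i\ge x_a^i\text{ for all }a\le p\}$ is increasing in the edges and the ghosts. It is witnessed by the $i$-ghosts together with one geodesic of $G^i$ for each connected pair of them.

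Two intersecting geodesics of this kind, for different colors, form a diagram without terminals. Its exponent is at most $-1/3$. By~\eqref{eq:diam} and Lemma~\ref{lem:diagram}, the witnesses are thus a.a.s.\ disjoint. The inequalities of Harris and of van den Berg and Kesten (see~\cite[Chapter 2]{Gri}) give
\[
\prod_{i\in K}\Pr(\cE_i)\le\Pr\Big(\bigcap_{i\in K}\cE_i\Big)\le\prod_{i\in K}\Pr(\cE_i)+o(1).
\]
So for fixed $t$ the vectors $(N_a^i)_{a\le p}$, $i\in K$, are asymptotically independent.

The number of $i$-ghosts in a component of size $xn^{2/3}$ is binomial with mean $tx$. Let $\eps t>1$. The probability that this number differs from $tx$ by at least $\eps t$ is at most $4(tx)^2/(\eps t)^4$ if $tx\ge1$, by the fourth moment. It is at most $(tx)^2/\lceil\eps t\rceil!$ if $tx<1$. We sum over the components and use the tightness of $\|X^i\|_2$. This shows that $N_a^i$ is tight, and that $N_a^i/t-(X_1^i+\dots+X_a^i)$ tends to $0$ in probability as $n\to\infty$ and then $t\to\infty$. The lemma follows.
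\end{proof}

\begin{lemma}\label{lem:local}
Fix $R,a\ge1$ and $i\in K$. Given $G$, let $x$ be uniform in $\cC_a^i$. Then $\cV_R(x)$ is a.a.s.\ a tree, its size is $\OP(1)$, and $\max|\cC^B(y)|=\OP(1)$. The maximum is over all $y\in\cV_R(x)$ and non-empty $B\subseteq J$, except the pairs where $B=\{i\}$ and $y$ is joined to $x$ by an $i$-avoiding path in $\cV_R(x)$. For $x$ uniform in $[n]$, the same holds without exceptions.
\end{lemma}
\begin{proof}
The last statement follows from local convergence to $\GW$, since $\lambda_B^*\le1$. For the first, let $\cE_N$ be the event that the ball is not a tree or that one of the sizes in question exceeds $N$. It depends only on $\cV_{R+N}(x)$.

Given $\eta>0$, choose $A$ and $t$ so that, for large $n$ and with probability at least $1-\eta$, the component $\cC_a^i$ has size at least $n^{2/3}/A$, has diameter at most $An^{1/3}$ and contains an $i$-ghost. Let $\Pr_\ell$ be the law of $G$ with an added path of length $\ell$ starting at a fixed vertex $x$, whose edges independently get color $j\ne i$ with probability $\lambda_j$. Summing over $x$ and over the $i$-avoiding paths from $x$ to an $i$-ghost gives
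\[
\Pr(\cE_N)\le\eta+At\,n^{-1/3}\sum_{0\le\ell\le An^{1/3}}\Pr_\ell(\cE_N).
\]
Uniformly in $R+N<\ell\le An^{1/3}$, the term $\Pr_\ell(\cE_N)$ tends to the probability $\Pr_\infty(\cE_N)$ of the same event for an infinite path, colored in the same way, with independent copies of $\GW$ attached to its vertices. In this tree, a component avoiding the colors of $B$ is a.s.\ finite unless it contains a tail of the path. That forces $B=\{i\}$, and the component then contains $x$. Hence $\Pr_\infty(\cE_N)\to0$ as $N\to\infty$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:tail}}

Let $\bT$ be the component of the root of $\GW$ after deleting the colors in $J$. It is a subcritical branching process and contains $\widetilde\cC(\varnothing)$. Let $\nu_\ell^\sigma$ be the probability that the root has type $\sigma$ and $|\widetilde\cC(\varnothing)|=\ell$.

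\emph{Step 1: reduction to type $I$.} Fix $\sigma\subsetneq I$. Call a child of a vertex of $\bT$ \emph{extra} if it is attached by an edge of color $1\in J$ and has type $I\setminus\sigma$ in its own subtree. Each vertex of $\bT$ has $\Po(\eta)$ extra children, where $\eta=\lambda_1q_{I\setminus\sigma}>0$, independently of everything else. Let $\cE$ be the event that, after erasing the extra children and their subtrees, the root has type $\sigma$ and its CA-component has at least $\ell$ vertices.

If the root has type $\sigma$ in $\GW$, then no vertex joined to it by colors in $\sigma$ has an extra child, and the erasure does not change the types of these vertices. Hence $\nu_\ell^\sigma\le\e^{-\eta\ell}\Pr(\cE)$. On the other hand, if $\cE$ holds and the root has an extra child, then all vertices of the CA-component in $\cE$ have type $I$ in $\GW$. Therefore
\begin{equation}\label{eq:othertypes}
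\nu_\ell^\sigma\le\frac{\e^{-\eta\ell}}{1-\e^{-\eta}}\sum_{j\ge\ell}\nu_j^I.
\end{equation}
So it suffices to prove that $\nu_\ell^I\sim c\,\ell^{-3/2}\e^{-\rho\ell}$, and then $\nu_\ell\sim\nu_\ell^I$. Note that if the root has type $I$, its CA-component consists of all vertices of $\bT$ of type $I$.

\emph{Step 2: a multitype branching process.} Let $\tau^\downarrow(v)$ be the type of $v$ in its own subtree. Let $\tau^\uparrow(v)$ be the set of $i\in I$ such that some infinite $i$-avoiding path from $v$ begins with the edge to its parent. The type of $v$ is the union of these two sets. We call $(\tau^\uparrow(v),\tau^\downarrow(v))$ the \emph{state} of $v$. If $v$ has children $v_l$ attached by edges of colors $j_l$, then
\[
\tau^\downarrow(v)=\bigcup_l\big(\tau^\downarrow(v_l)\setminus\{j_l\}\big),\qquad
\tau^\uparrow(v_l)=\Big(\tau^\uparrow(v)\cup\bigcup_{l'\ne l}\big(\tau^\downarrow(v_{l'})\setminus\{j_{l'}\}\big)\Big)\setminus\{j_l\}.
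\]
The subtree of $v$ affects the states outside it only through $\tau^\downarrow(v)$. Given $\tau^\downarrow(v)$, the numbers of children with $(j_l,\tau^\downarrow(v_l))=(j,\sigma)$ are independent $\Po(\lambda_jq_\sigma)$ variables conditioned on the first identity. Hence $\bT$, with its states, is a multitype branching process whose offspring generating functions $f_s$ are entire. The root has type $I$ exactly when its state is $*=(\emptyset,I)$. We keep only the states reachable from $*$.

A vertex in any state has, with positive probability, two descendants in state $*$ in the same generation. Indeed, besides children that produce the required $\tau^\downarrow$, it may have two further branches. Each of them is a path without side branches that uses every color of $I$ once and ends at a vertex with $\tau^\downarrow=I$. No $i$-avoiding path with $i\in I$ can traverse such a branch, so it does not affect the state at its top, and its end has state $*$. In particular, the process is irreducible.

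Let $y_s(z)$ be the generating function of the number of vertices of type $I$ in the process started from state $s$. Put $\chi_s=1$ if $s$ has type $I$, and $\chi_s=0$ otherwise. The vector $y=(y_s)$ satisfies
\begin{equation}\label{eq:system}
y_s=z^{\chi_s}f_s(y)\quad\text{for all }s,\qquad\text{and}\qquad q_I\,y_*(z)=\sum_{\ell\ge1}\nu_\ell^Iz^\ell.
\end{equation}
Every $\nu_\ell^I$ is positive, since $\bT$ may be a path on $\ell$ vertices, each with a child of color $1$ having $\tau^\downarrow=I$.

\emph{Step 3: the singularity.} The radius of convergence $r$ of $y_*$ exceeds $1$, because $|\bT|$ has an exponential tail. By Step 2 there is $\eps>0$ such that $y_s\ge\eps y_{s'}$ and $y_*\ge\eps zy_*^2$ for all $z\ge1$ and all $s,s'$. Thus $1\le y_*(z)\le1/(\eps z)$ on $[1,r)$. It follows that $r$ and all $y_s(r)$ are finite.

The matrix $D(z)=(z^{\chi_s}\partial_{s'}f_s(y(z)))_{s,s'}$ is non-negative and irreducible. For $1\le z<r$, differentiating~\eqref{eq:system} gives $y'\ge D(z)y'$, with $y'>0$. So $D(z)$, and by continuity $D(r)$, has spectral radius at most $1$. By the Perron--Frobenius theorem, the matrix $D^-$ obtained from $D(r)$ by deleting row and column $*$ has spectral radius less than $1$. Choose a positive vector $b$ with $D^-b<b$, and put $\hat y_s=y_s(r)+\eta b_s$ for $s\ne*$. For small $\eta>0$, we have
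\[
z^{\chi_s}f_s(x,\hat y)<\hat y_s\quad\text{for all }s\ne*
\]
at $(z,x)=(r,y_*(r))$, where $x$ is the variable of state $*$. These inequalities persist at some point $(z_0,x_0)$ with both coordinates strictly larger.

Now start from $*$, and stop the process at all later vertices in state $*$. Let $\Gamma(z,x)$ be the generating function in which $x$ counts the stopped vertices and $z$ counts the other vertices of type $I$. By induction on the height, the corresponding series for the process started from $s\ne*$ is at most $\hat y_s$ at $(z_0,x_0)$. Hence $\Gamma(z_0,x_0)\le z_0f_*(x_0,\hat y)<\infty$. Moreover $y_*=\Gamma(z,y_*)$. We must have $\partial_x\Gamma(r,y_*(r))=1$. Otherwise the implicit function theorem would continue $y_*$ analytically to $r$, contradicting Pringsheim's theorem.

Thus $\Gamma$ has non-negative coefficients, is divisible by $z$ and is not affine in $x$. The equations $\Gamma=x$ and $\partial_x\Gamma=1$ have the positive solution $(r,y_*(r))$ in the interior of its domain of convergence, and $y_*$ is aperiodic. Under these conditions, the theorem on the smooth implicit-function schema~\cite[Theorem VII.3]{FS} states that $[z^\ell]y_*$ is asymptotic to a positive multiple of $\ell^{-3/2}r^{-\ell}$. This proves the proposition with $\rho=\log r$.\qed

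\subsection{Proof of Theorem~\ref{thm:main} (ii)}

By monotonicity in $m$, it is enough to consider integers $m=\rho^{-1}(\log n-\frac52\log\log n)+\cO(1)$ and to prove that $\Pr(M_n<m)=\e^{-\mu_n}+o(1)$, where
\[
\mu_n=n\sum_{\ell\ge m}\frac{\nu_\ell}\ell\sim\frac{c}{1-\e^{-\rho}}\,n\,m^{-5/2}\e^{-\rho m}=\Theta(1).
\]
Let $B$ be either $J$, or $J\setminus\{i\}$ with $i\in K$. Since $d\ge3$, we have $\lambda_B^*<1$ in both cases.

\emph{Step 1: marked trees.} Let $T$ be a finite colored tree whose vertices carry \emph{marks} $\xi_u\subseteq I$. The type of $v\in T$ is the set of $i\in I$ such that an $i$-avoiding path joins $v$ to some $u$ with $i\in\xi_u$. Two vertices are in the same \emph{class} if every color on the path between them belongs to both their types.

Let $\bT$ now be the component of the root of $\GW$ after deleting the colors in $B$. Mark each $u\in\bT$ by the union of $\tau^\downarrow$ over its children outside $\bT$. Given $\bT$, the marks are independent with a common law $\varpi$, which charges every subset of $I$ by Lemma~\ref{lem:types}. The class of the root is $\widetilde\cC(\varnothing)$. Let $p_j(T)$ be the probability that $T$, with independent marks of law $\varpi$, has a class of size at least $j$.

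For any non-negative function $f$ of rooted colored trees,
\begin{equation}\label{eq:reroot}
\E f(\bT,\varnothing)=\sum_{s\ge1}\frac{\e^{-\lambda_B^*s}}{s!}\sum_Tw(T)\sum_{v\in T}f(T,v),
\end{equation}
where $T$ ranges over the trees on $[s]$ with colors outside $B$. So the root is uniform given the unrooted tree, and $\sum_{\ell\ge j}\nu_\ell/\ell$ is the expectation of $|\bT|^{-1}$ times the number of classes of size at least $j$. The same holds for $\nu_\ell^I$ and classes of type $I$. If $B=J$, there is at most one class of type $I$. As $\nu_\ell\sim\nu_\ell^I$, we obtain
\begin{equation}\label{eq:pj}
n\,\E\frac{p_{m/2}(\bT)}{|\bT|}\le n^{1/2+o(1)},\qquad\text{and}\qquad n\,\E\frac{p_m(\bT)}{|\bT|}\sim\mu_n\ \text{ if }B=J.
\end{equation}

Fix a large constant $C$, so that in particular $\Pr(|\bT|>C\log n)\le n^{-2}$. A \emph{host} is a tree component of $G^B$ with size between $m/2$ and $C\log n$. A.a.s.\ every component of size at least $m/2$ is a host. A fixed number of given disjoint trees $T_l$ with such sizes are all hosts with probability $(1+o(1))\prod_lw(T_l)n^{1-|T_l|}\e^{-\lambda_B^*|T_l|}$. By~\eqref{eq:reroot}, for fixed $r$ and $j\ge m/2$,
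\begin{equation}\label{eq:moments}
\E\sum_{\substack{T_1,\dots,T_r\\ \text{distinct hosts}}}\ \prod_{l=1}^rp_j(T_l)=(1+o(1))\Big(n\,\E\frac{p_j(\bT)}{|\bT|}+o(1)\Big)^r.
\end{equation}

\emph{Step 2: marks in $G$.} Let $\cL$ be the union of the hosts, and let $L=\log^2n$. For some $\delta\in(0,1/9)$, a.a.s.\ $|\cL|\le n^{1-3\delta}$, and a.a.s.\ all degrees in $G$ are at most $\log n$. Let $S$ be a host or $\cL$. For $x\notin S$, let $\tau_S(x)$ be the set of $i\in I$ such that the component of $x$ in $G^i-S$ has at least $L$ vertices. For $u\in S$, let $\xi_u^S$ be the union of $\tau_S(x)$ over the neighbors $x\notin S$ of $u$.

A.a.s., for all such $S$, the set $\tau_S(x)$ can differ from the type of $x$ only if $x$ lies in a component of some $G^i-S$ that has fewer than $L$ vertices and is adjacent to $S$. There are at most $kL|\cL|\log n$ such vertices $x$. With Lemma~\ref{lem:types}, we find that a.a.s.\ the following hold for every host $T$:
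\begin{itemize}
\item each of $\tau_T$ and $\tau_\cL$ takes each value $\sigma$ at $q_\sigma n+\cO(n^{1-2\delta})$ vertices;
\item at most $n^{1-2\delta}$ vertices outside $T$ lie in $\cL$ or satisfy $\tau_T\ne\tau_\cL$;
\item for $i\in K$, the squared sizes of the components of $G^i-T$ sum to at most $n^{4/3}\log n$.
\end{itemize}
These properties are determined by $G^B$ and $G-T$, and the one about $\tau_\cL$ alone is determined by $G^B$ and $G-\cL$. We assume them in the conditional estimates below.

Given $G^B$ and $G-S$, the potential edges with a color in $B$ and an endpoint in $S$ are still independent with their original probabilities. So the marks $\xi_u^S$, $u\in S$, are independent, with a law within $\cO(n^{-\delta})$ of $\varpi$. Since $\varpi$ has full support, each marking of a given host has $1+o(1)$ times its probability under $\varpi$, uniformly. The same is true of $(\xi_u^\cL)_{u\in T}$ given $G^B$ and $G-T$.

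Let $\xi$ be $\xi^T$ or $\xi^\cL$, and let $\cE$ be an event that depends only on the edges from one or two given vertices of $T$ to the outside. Changing two marks changes the probability of a marking by a bounded factor. Hence, given $G^B$ and $G-T$,
\begin{equation}\label{eq:force}
\Pr\big(\cE,\ (T,\xi)\text{ has a class of size at least }j\big)=\cO\big(\Pr(\cE)\,p_j(T)\big).
\end{equation}

\emph{Step 3: classes and CA-components.} We claim that a.a.s., for every host $T$, the classes of $(T,\xi^T)$ are the non-empty intersections of CA-components with the components of $H$ in $T$.

Given $G^B$ and $G-T$, with probability $1-\cO(|T|^2L/n)$ we have $G[T]=T$, and for $i\in I$ no two edges leaving $T$ end in the same component of $G^i-T$ of size less than $L$. As $|\cL|\le n^{1-3\delta}$, a.a.s.\ this holds for all hosts. Let $v\in T$ and $i\in I$, and let $T'$ be the $i$-avoiding component of $v$ in $T$. If a mark in $T'$ contains $i$, then $|\cC^i(v)|\ge L$, so $v$ is in the giant of $G^i$. Otherwise $\cC^i(v)$ consists of $T'$ and of small components of $G^i-T$, each attached to $T$ by one edge. It then has polylogarithmic size and meets $T$ exactly in $T'$. So two vertices of $T$ are connected in $G^i$ if and only if the path between them avoids $i$ or both their types contain $i$. This proves the claim.

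\emph{Step 4: Poisson approximation.} Take $B=J$. By~\eqref{eq:pj}, \eqref{eq:moments} and the method of moments, $\E\prod_T(1-p_m(T))=\e^{-\mu_n}+o(1)$, where the product is over hosts. Given $H$ and $G-\cL$, the probability that no $(T,\xi^\cL)$ has a class of size at least $m$ is $\prod_T(1-(1+o(1))p_m(T))$. Since $\sum_Tp_m(T)=\OP(1)$, the unconditional probability is $\e^{-\mu_n}+o(1)$.

Given $H$ and $G-T$, each $u\in T$ satisfies $\xi_u^T\ne\xi_u^\cL$ with probability $\cO(n^{-\delta})$. By~\eqref{eq:force} and~\eqref{eq:moments}, a.a.s.\ the two markings agree on every host where one of them produces a class of size at least $m$. By Step 3, the probability that no CA-component has $m$ vertices in one component of $H$ is therefore $\e^{-\mu_n}+o(1)$.

\emph{Step 5: CA-components meeting several components of $H$.} It remains to show that a.a.s.\ no such CA-component has size at least $m$. If it met three components of $H$, it would contain at least $m/3$ different $3$-links, which Lemma~\ref{lem:links}(b) excludes. If it meets exactly two, it contains at least $m-1$ different $2$-links. By the same lemma, a.a.s.\ one of them is connected in $G^B$ with $B=J\setminus\{i\}$ for some $i\in K$. The whole CA-component then lies in a host $T$ for this $B$, and by Step 3 $(T,\xi^T)$ has a class of size at least $m/2$.

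The path in $T=G[T]$ between the two components of $H$ uses color $i$, so an $i$-avoiding path between them must leave $T$. Hence two vertices of $T$ have neighbors in the same component of $G^i-T$. For two given vertices this has conditional probability $\cO(n^{-2/3}\log n)$. By~\eqref{eq:force}, \eqref{eq:moments} and~\eqref{eq:pj}, the probability that such a host exists is at most $o(1)+n^{-2/3+1/2+o(1)}=o(1)$.\qed

\subsection{Planting small colored graphs}

In this section we are in the setting of Part~(i) or Part~(iii). We study three kinds of \emph{counts}. Each comes with a family of finite colored graphs, called \emph{patterns}, and with a \emph{multiplicity} $u$. A pattern has $p\ge0$ distinct labelled vertices $x_1,\dots,x_p$, called \emph{exits}, and exit $x_l$ is assigned a color $i_l\in K$ and a rank $a_l\ge1$. Tree patterns are taken up to isomorphism.

\emph{Points} (if $d\le2$ or $d=k=3$). For $\ba=(a_1,\dots,a_d)$, let $Z_\ba$ be the number of vertices of type $I$ in $\bigcap_{i\le d}\cC_{a_i}^i$. An \emph{$i$-leg} is a directed path that uses exactly the colors other than $i$, while no proper initial segment does. For $i\in K$ the $i$-legs have total weight $1$, since $(\lambda_j)_{j\ne i}$ is a probability vector. A pattern is a tree formed by paths $Q_1,\dots,Q_d$ from a root $o$, where $Q_i$ avoids color $i$ and its edges that lie in no other $Q_j$ form an $i$-leg. The end of $Q_i$ is an exit with color $i$ and rank $a_i$. We put $u=1$.

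Summing over the shared parts, the patterns have total weight $1$ if $d=1$, and $(1-\lambda_K^*)^{-1}$ if $d=2$. If $d=k=3$, at most two of the paths share edges, and these have the third color, so the total weight is $1+3\sum_{\ell\ge1}2^{-\ell}=4$. Give the vertices of a pattern $\bt$, other than the exits, independent marks with law $(q_\sigma)$. Let $\pi(\bt)\ge q_I$ be the probability that, for each $j\in I$, a $j$-avoiding path joins $o$ to a vertex whose mark contains $j$. Define
\begin{equation}\label{eq:theta}
\theta=\sum_\bt w(\bt)\pi(\bt)\in(0,\infty).
\end{equation}
In particular, $\theta=4$ if $d=k=3$. The \emph{intensity} of $Z_\ba$ is $\mu(\gamma)=\theta\prod_i\gamma_{a_i}^i$.

\emph{Triples} (in Part~(iii)). For $i\in K$, let $Y_a^i$ be the number of $3$-subsets of $\cC_a^i$ that are connected in $G_i$. A pattern is a tree of color $i$ with three exits, all with color $i$ and rank $a$, which include all its leaves. We put $u=6$. Such a tree is a path or has three leaves, so the total weight is $3g_i^2+g_i^3=6\kappa_i$; here $\lambda_i<1$ because $d\ge3$. The intensity is $\mu(\gamma)=\kappa_i(\gamma_a^i)^3$.

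\emph{Cycles} (in Part~(iii), with $m$ fixed). Let $U_\ell$ be the number of $m$-separable cycles of length $\ell$. There is one pattern for each $m$-separable word of length $\ell$, namely the cycle on $\mathbb Z/\ell\mathbb Z$ colored by this word, without exits. We put $u=2\ell$, and the intensity is $\alpha_{m,\ell}$.

Let $s_n=n^{1-d/3}$ in Part~(i) and $s_n=1$ in Part~(iii).

\begin{proposition}\label{prop:counts}
The counts divided by $s_n$ and the variables $X_a^i$ converge jointly, in the sense of finite-dimensional distributions. In Part~(i), the limit of each rescaled count is its intensity. In Part~(iii), given $(\gamma^i)_{i\in K}$, the limits of the counts are independent Poisson variables whose means are their intensities.
\end{proposition}

A \emph{copy} of a pattern $\bt$ is an injective color-preserving embedding $\phi$ of $\bt$ in $G$ such that each $\phi(x_l)$ lies in the $a_l$-th largest component of $(G-\phi)^{i_l}$. Here $G-\phi$ is obtained by deleting the embedded edges only. A copy \emph{describes} an object: the image of the root, of the set of exits, or of the cycle, respectively.

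Given $G$, let $\Phi$ send each exit $x_l$ to a uniform vertex of $\cC_{a_l}^{i_l}$ and every other vertex of $\bt$ to a uniform vertex of $[n]$, independently. Let $G^+$ be $G$ with the edges of $\Phi(\bt)$ added. Let $\cE$ be the event that $\Phi$ is injective and none of these edges is in $G$. Adding an absent edge of color $j$ multiplies the probability of a configuration by $(\lambda_j/n)/(1-\lambda_j/n)$. Summing over embeddings, we get for every $f\ge0$
\begin{equation}\label{eq:plant}
\E\sum_{\text{copies }\phi\text{ of }\bt}f(\phi,G-\phi)=c_n(\bt)\,s_n\,w(\bt)\,\E\Big[\mathbf 1_\cE\,f(\Phi,G)\prod_{l=1}^pX_{a_l}^{i_l}\Big].
\end{equation}
Here $c_n(\bt)$ is the product of the factors $(1-\lambda_j/n)^{-1}$ over the edges of $\bt$. It tends to $1$ for fixed $\bt$, and it is bounded uniformly over patterns with at most $n$ vertices. The product of the $X_{a_l}^{i_l}$ is uniformly integrable. So if a property holds a.a.s.\ for $\Phi$ in $G^+$, the expected number of copies of $\bt$ in $G$ that fail it is $o(s_n)$.

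\begin{lemma}\label{lem:plant}
Fix a count $Z$, one of its patterns $\bt$, and $N\ge1$. Then $\cE$ holds a.a.s., and:
\begin{enumerate}[(a)]
\item For fixed $j\in K$ and $b\ge1$, a.a.s.\ $\cC_b^j(G)\subseteq\cC_b^j(G^+)$, and the difference has size $\OP(1)$.
\item A.a.s.\ the object described by $\Phi$ is described by at most $u$ copies in $G^+$ of patterns of $Z$ with at most $N$ edges.
\item In Part~(i), each fixed count changes by $\OP(\log n)$ from $G$ to $G^+$. The conditional probability, given $G$, that $\Phi(o)$ has type $I$ in $G^+$ tends to $\pi(\bt)$ in probability.
\item In Part~(iii), a.a.s.\ $Z$ increases by exactly one, and any other fixed count is unchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
We identify the vertices of $\bt$ with their images. Given $G$, they are independent and uniform in sets whose sizes tend to infinity in probability. By Lemma~\ref{lem:local}, their $R$-neighborhoods in $G$ are a.a.s.\ disjoint trees. This holds for each fixed $R$, and hence for any random $R=\OP(1)$. So $\cE$ holds a.a.s., and the $R$-neighborhood $D_R$ of $\bt$ in $G^+$ consists of $\bt$ with a tree hanging from each vertex.

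(a) Passing from $G^j$ to $(G^+)^j$ merges boundedly many components. By Lemma~\ref{lem:local}, all but at most one of them have size $\OP(1)$. Indeed, a point pattern has only one exit of color $j$, and a triple pattern with exits of color $j$ does not change $G^j$. Since the entries of $\gamma$ are distinct and positive, the first $b$ ranks are a.a.s.\ preserved.

(b) This is clear for cycles, and for triples it holds because $D_N$ is a tree. For points, let $\psi$ be such a copy with root $o$ and paths $Q_i'$. By (a), the end of $Q_i'$ lies in a component of $(G^+-\psi)^i$ whose size tends to infinity. As the neighborhood of $o$ is a tree of size $\OP(1)$, the path $Q_i'$ extends to an $i$-avoiding path from $o$ of any prescribed length $\OP(1)$. Since $|\cC^i(y)|=\OP(1)$ for all $y\in\bt\setminus\{x_i\}$, every sufficiently long $i$-avoiding path from $o$ begins with $Q_i$. So for each $i$, one of $Q_i$ and $Q_i'$ extends the other. The two patterns then have the same shared parts. No $i$-leg properly extends another, so $\psi=\Phi$.

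(c) The added edges enlarge each giant by $\OP(\log n)$ vertices, and with (a) this gives the first claim. Let $j\in I$. Every leg contains color $j$, so no $j$-avoiding path in $\bt$ joins $o$ to an exit. The other vertices of $\bt$ are uniform in $[n]$, so a.a.s.\ none of them shares a non-giant component of $G^j$ with another vertex of $\bt$. Hence $o$ is in the giant of $(G^+)^j$ if and only if a $j$-avoiding path in $\bt$ joins it to a vertex in the giant of $G^j$. Lemma~\ref{lem:types} gives the second claim.

(d) The object described by $\Phi$ is a.a.s.\ counted in $G^+$ by (a). It is a.a.s.\ not counted in $G$, by $\cE$ and Lemma~\ref{lem:local}. By (a), no object ceases to be counted. A new cycle of length $\ell$ lies in $D_\ell$, so it is $\bt$ itself. It remains to consider new points and triples.

For $j\in K$ we have $G_j=G^B$ with $B=[k]\setminus\{j\}$ and $\lambda_B^*<1$. So by Lemma~\ref{lem:local} the components of $G_j^+$ that meet $D_R$ have size $\OP(1)$. A new point or triple contains a vertex that has joined one of the ranked components, or it is a triple that has become connected in $G_j$. In either case it lies in $D_R$ for some $R=\OP(1)$.

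We claim that a.a.s.\ each $z\in D_R\cap\cC_b^j(G^+)$ is joined to an exit of color $j$ by a $j$-avoiding path in $D_R$. If not, let $S$ be the $j$-avoiding component of $z$ in $D_R$. By Lemma~\ref{lem:local}, the components $\cC^j(y)$ with $y\in S$ have total size $\OP(1)$. Since the hanging trees remain disjoint trees at any radius $\OP(1)$, these components contain no vertex of $\bt$ outside $S$. Their union is thus the whole component of $z$ in $(G^+)^j$, a contradiction.

For a new point $z$, the claim shows that $\bt$ has exits of all three colors, so it is a point pattern. In the tree $D_R$, both $z$ and $o$ are joined to $x_j$ avoiding $j$, for every $j$. The path between them thus avoids all colors, and $z=o$.

For a new triple counted by $Y_b^j$, the claim shows that $\bt$ has an exit, so the neighborhood of $\bt$ is a tree. In it, the three vertices are joined to each other by paths of color $j$, and to exits of color $j$ by $j$-avoiding paths. These exits must be distinct, so $\bt$ is a triple pattern of color $j$. The path from each of the three vertices to its exit is then part of a path of color $j$ and also avoids $j$, so it is empty. The triple is therefore the set of exits.
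\end{proof}

For a count $Z$, let $Z^N$ be $1/u$ times the number of copies of its patterns with at most $N$ edges. In Part~(i) we only include the copies whose root has type $I$ in $G$.

\begin{lemma}\label{lem:approx}
For fixed $N$ we have $\E(Z^N-Z)_+=o(s_n)$. Moreover, $(Z-Z^N)_+/s_n$ tends to $0$ in probability as $n\to\infty$ and then $N\to\infty$.
\end{lemma}
\begin{proof}
By~\eqref{eq:plant} and Lemma~\ref{lem:plant}(a) and (b), we may discard copies, $o(s_n)$ in expectation, so that each remaining copy describes an object counted by $Z$ and each object is described at most $u$ times. This proves the first claim.

For cycles, $Z^N=Z$ once $N\ge\ell$. Each counted triple spans a tree in $G_i$, which gives six copies of patterns of the same size. By~\eqref{eq:plant} and the summability of the weights, the expected number of copies with more than $N$ edges is uniformly small for large $N$. This proves the second claim for triples.

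Now let $Z=Z_\ba$. Choose $t$ and $A$ so that, with probability close to $1$, for each $i\le d$ the component $\cC_{a_i}^i$ contains an $i$-ghost and has diameter at most $An^{1/3}$, and $\|X^i\|_2\le A$. We work on this event. Each $v\in\bigcap_i\cC_{a_i}^i$ is the only terminal of a diagram in which $F_i$ is a geodesic from $v$ to an $i$-anchor. The cluster $S$ of $v$ has $\delta_i(S)\ge1$ for all $i\le d$, so $e\le1-d/3$. Equality requires that $S$ is a tree, that $\delta_i(S)=1$ for all $i$, and that no other cluster meets two trees. Then $F$ is a tree, and each $F_i$ consists of shared edges followed by one long strand.

Requiring a long strand with label $\{i\}$ to avoid a further color reduces its contribution in Lemma~\ref{lem:diagram}(a) to $\cO(1/n)$. Hence, for all but $\oP(s_n)$ vertices $v$, equality holds and every long strand begins with a leg. Such a $v$ is the root of a copy $\phi$ of a point pattern $\bt$ with some ranks $\bb$. Moreover, for each $i$ the component of $\phi(x_i)$ in $(G-\phi)^i$ contains an $i$-ghost, and $\|X^i(G-\phi)\|_2\le A$.

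A component of size $xn^{2/3}$ contains an $i$-ghost with probability at most $tx$. By~\eqref{eq:plant}, the expected number of such copies is at most
\[
C\,s_n\,w(\bt)\,\E\prod_{i\le d}t\,(X_{b_i}^i)^2\,\mathbf 1_{\{\|X^i\|_2\le A\}}.
\]
The weights are summable and $X^i$ converges in $\ell^2$. So the pairs $(\bt,\bb)$ outside a large finite set contribute an arbitrarily small multiple of $s_n$. For each remaining pair, Lemma~\ref{lem:plant}(a) shows that all but $\oP(s_n)$ copies have their root in $\bigcap_i\cC_{b_i}^i$. For the root $v$ this forces $\bb=\ba$. If $v$ has type $I$, the copy is then counted in $Z^N$ for large $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counts}]
By Lemma~\ref{lem:approx} and~\eqref{eq:plant}, each $Z/s_n$ is tight. Pass to a subsequence along which the rescaled counts converge jointly with $X=(X^i)_{i\in K}$. By Lemma~\ref{lem:indep}, the limit of $X$ is $\gamma=(\gamma^i)_{i\in K}$. Let $\mathbf Z$ be a finite vector of distinct rescaled counts, with limit $\boldsymbol\zeta$. Let $Z/s_n$ be one of its coordinates, with limit $\zeta$ and intensity $\mu$. Let $\mathbf e$ be zero in Part~(i), and the unit vector of this coordinate in Part~(iii).

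Let $\Psi$ be a continuous, compactly supported function of $\mathbf Z$ and of finitely many $X_a^i$. By~\eqref{eq:plant} and Lemma~\ref{lem:plant},
\[
\E\Big[\frac{Z^N}{s_n}\Psi(X,\mathbf Z)\Big]=\E\big[\mu^N(X)\Psi(X,\mathbf Z+\mathbf e)\big]+o(1),
\]
where $\mu^N$ is defined like $\mu$ from the patterns with at most $N$ edges. Since $\Psi$ vanishes when $Z/s_n$ is large, Lemma~\ref{lem:approx} lets us replace $Z^N$ by $Z$ as $n\to\infty$ and then $N\to\infty$. Thus
\[
\E[\zeta\,\Psi(\gamma,\boldsymbol\zeta)]=\E[\mu(\gamma)\Psi(\gamma,\boldsymbol\zeta+\mathbf e)]
\]
for all such $\Psi$. In Part~(i) this gives $\zeta=\mu(\gamma)$ a.s. In Part~(iii) it gives, for every vector $\mathbf z$ of non-negative integers,
\[
(\mathbf z\cdot\mathbf e+1)\,\Pr(\boldsymbol\zeta=\mathbf z+\mathbf e\mid\gamma)=\mu(\gamma)\,\Pr(\boldsymbol\zeta=\mathbf z\mid\gamma).
\]
These recursions, over all coordinates, characterize the product of Poisson laws. So the limit does not depend on the subsequence.
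\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (i) and (iii)}

\begin{proof}[Proof of Part (i)]
A.a.s.\ every CA-component that is not contained in all the giants has size $\cO(\log n)$. The sizes of the others are the positive values of $Z_\ba$. By Proposition~\ref{prop:counts}, for each $A$ the maximum of $Z_\ba/s_n$ over $\ba\in[A]^d$ converges in distribution to $\theta\prod_i\gamma_1^i$.

It remains to see that the maximum over the other $\ba$ tends to $0$ in probability as $n\to\infty$ and then $A\to\infty$. If $d=1$, it is at most $X_A^1$. If $d=2$, the components of $H$ a.a.s.\ have size $\cO(\log n)$. A CA-component of size at least $\eps n^{1/3}$ then contains at least $\eps^2n^{2/3}/3$ different $2$-links, and Lemma~\ref{lem:links}(a) applies.
\end{proof}

\begin{proof}[Proof of Part (iii)]
Suppose first that $m=2$ and that there is some $i\in K$. The words with exactly one letter $i$ show that $\alpha_{2,\ell}\ge\lambda_i/2$ for all $\ell$, so $\alpha_2=\infty$. A $2$-separable cycle contains two CA-connected vertices. Proposition~\ref{prop:counts} thus gives $\Pr(M_n<2)\to0$, as claimed.

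Now let $m\ge3$ or $K=\emptyset$. Each arc of an $m$-separable word avoids a set $B$ of at least $m-1$ colors, and $\lambda_B^*<1$ for all such $B$. There are at most $\ell^m$ ways to place the cuts, so $\alpha_{m,\ell}$ decays exponentially in $\ell$. Also, $\E U_\ell\le\alpha_{m,\ell}$. Let $\cE_A$ be the event that at least one of the following holds:
\begin{itemize}
\item $U_\ell\ge1$ for some $\ell\le A$;
\item $m=3$ and $Y_a^i\ge1$ for some $i\in K$ and $a\le A$;
\item $d=3$ and $Z_\ba\ge m$ for some $\ba\in[A]^3$.
\end{itemize}
Each of them produces $m$ CA-connected vertices, so $\cE_A\subseteq\{M_n\ge m\}$. By Lemma~\ref{lem:links}(c) and the summability of $\alpha_{m,\ell}$, the probability of $\{M_n\ge m\}\setminus\cE_A$ tends to $0$ as $n\to\infty$ and then $A\to\infty$. We compute the limit of $1-\Pr(\cE_A)$ by Proposition~\ref{prop:counts} and let $A\to\infty$. This gives the stated formula.

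Finally, the formula tends to $1$ as $m\to\infty$, so $M_\infty$ is finite. Indeed, $\alpha_m=0$ for $m>k$. If $d=3$, then $\Pi_m\to1$ a.s., because $\Pr(\Po(x)\ge2)\le x^2$ and each $\gamma^i$ is in $\ell^2$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Theorem~\ref{thm:main} and the linear law of~\cite{RVFM,LS} describe the largest CA-component for all fixed parameters. We have not treated parameters that depend on $n$. In that direction, Lichev~\cite{Lic} found the order of $M_n$ when $\lambda_k^*$ tends to $1$ and $\lambda_{k-1}^*<1$ is fixed. It would be interesting to know the asymptotic distribution there, and to understand how the orders $\log n$, $n^{1/3}$, $n^{2/3}$ and $n$ are interpolated when several of the $\lambda_i^*$ approach $1$ at different speeds. Also, the constant $\rho$ is only given implicitly by~\eqref{eq:system}, and we do not know whether it has a closed form when $|I|\ge2$.

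\end{document}
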